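\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\eps{\varepsilon}
\def\E{\mathrm{E}}
\def\Var{\mathrm{Var}}
\def\OPT{\mathrm{OPT}}
\def\ALG{\mathrm{ALG}}
\def\poly{\mathrm{poly}}
\def\lin{\mathrm{in}}
\def\lout{\mathrm{out}}
\def\arr{\mathrm{arr}}
\def\src{{\triangleright}}
\def\snk{{\triangleleft}}
\def\Est{\textup{\texttt{Estimate}}}

\title{Instance-Optimal Estimation of All Random-Walk Probabilities\\ and Subgraph Counts in Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Instance-optimal algorithms are known for only a few graph problems, among them PageRank and Personalized PageRank. We show that on directed multigraphs, instance-optimal estimation is a general phenomenon.

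First, consider any nonnegative function of the labels seen by a random walk of length $L$. We estimate its expectation to small relative error in the adjacency-list model. On every multigraph, our number of queries exceeds that of the best correct algorithm for that multigraph by a factor polynomial in $L$ and polylogarithmic in the other size parameters. This covers PageRank, heat kernels, multi-step transition probabilities, hitting probabilities, and arbitrary finite-horizon events. Second, given an edge array that is at most half full, we obtain the same guarantee for every polynomial of degree $L$ in the edge multiplicities with nonnegative coefficients. This covers all subgraph and homomorphism counts. For a fixed pattern, the factor is the square of a logarithm.

In both settings the instance complexity is characterized by a covering problem on the partial derivatives of the estimated quantity, and one algorithm solves this problem from samples. We also show that both theorems become false if the input is promised to be a simple graph.
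\end{abstract}

\section{Introduction}\label{sec:intro}

Two kinds of graph parameters are central to sublinear estimation. One is random-walk probabilities, such as PageRank and the heat kernel~\cite{BL15,LBG16,WWWY24}. The other is subgraph counts~\cite{ELRS17,AKK19,BER21}. For both, the cost of an estimate varies greatly between graphs, and a worst-case bound says little about the graph at hand. Thorup and Wang~\cite{TW25} proved that PageRank admits a much stronger guarantee: on a large class of graphs, a single algorithm nearly matches the best algorithm for each individual graph. We ask whether this is a special feature of PageRank or a case of a general principle.

\paragraph{Problem formulation.}
The input is a directed multigraph $G$ on $V=\{1,\dots,n\}$, with loops allowed. It is accessed through the out-list $\lout(v)$ and the in-list $\lin(v)$ of each vertex $v$. We want to estimate a number $F(G)$ from one of two families.
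\begin{itemize}[leftmargin=*]
\item \emph{Walk functionals.} Every vertex $v$ has an out-edge, and has a label $\lambda(v)$ from a finite set $\Sigma$. Labels are part of the input and must be queried. We are also given a set $U\subseteq V$ of \emph{terminals}, such as a source and a target. The \emph{observation} $o(v)$ is $v$ if $v\in U$, and $\lambda(v)$ otherwise. Let $X_1$ be a uniform vertex, and let $X_{i+1}$ be the head of a uniform out-edge of $X_i$. For an arbitrary known function $f\ge0$,
\[F(G)=\E\, f\big(o(X_1),\dots,o(X_L)\big).\]
\item \emph{Counting functionals.} $F$ is an arbitrary known polynomial of degree at most $L$, with nonnegative coefficients, in the edge multiplicities $x_{uv}$. Here the edges are also stored in an \emph{edge array} with a known number $M$ of cells, some of which may be empty. The array provides the edge samples commonly used in subgraph counting. Without such access, any unqueried vertex could hide arbitrarily many edges.
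\end{itemize}
We assume $1\le F\le R$ on all inputs, for a known $R\ge2$. A count $N$ is handled through $F=1+N$. A probability $q$ with an approximation threshold $\vartheta$ is handled through $F=1+q/\vartheta$.

\subsection{Instance-Optimality}

Fix a constant $C\ge2$. A randomized algorithm is \emph{good} if, on every valid input $G$, its output lies in $[F(G)/C,\,CF(G)]$ with probability at least $2/3$. The \emph{instance complexity} $\OPT(G)$ is the infimum, over good algorithms, of the expected number of queries on $G$. Such an algorithm may be \emph{instance-smart}: it may have all of $G$ built in, including the order of every list. Its only task on $G$ is then to check that the actual input does not have a very different value. An algorithm is \emph{instance-optimal}~\cite{FLN03} if it comes close to $\OPT(G)$ on every $G$. For most problems there is no such algorithm, because checking a witness is cheaper than finding one.

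\paragraph{Known positive results.}
Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan, and T\v{e}tek~\cite{HHRTT25} proved that bidirectional Dijkstra is instance-optimal in queries on positively weighted multigraphs. Thorup and Wang~\cite{TW25} proved that an adaptive form of the bidirectional algorithm of~\cite{LBG16} is instance-optimal for PageRank up to polylogarithmic factors. Their result holds on all multigraphs, and on simple graphs with few vertices of degree close to $n$. Bertram, Jensen, Thorup, Wang, and Yan~\cite{BJTWY26} showed that this algorithm is not instance-optimal for single-pair Personalized PageRank (PPR). They designed one that is, on simple graphs, provided that $n$ is unknown or the graph is sparse. Both random-walk algorithms use push operations, which rely on the linear recurrence satisfied by PPR.

\subsection{Our Contribution: Instance-Optimality for Both Families}

\begin{theorem}\label{thm:walk}
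For every walk functional $F$ and all $\eps,\delta\in(0,1/3]$, there is an algorithm with the following guarantee. On every labeled multigraph $G$, with probability at least $1-\delta$, it returns a value in $(1\pm\eps)F(G)$ and makes at most
\[\poly(L,\log n,\log|\Sigma|,\log R)\cdot\eps^{-2}\log(1/\delta)\cdot\big(1+|U|+\OPT(G)\big)\]
queries. The polynomial does not depend on $f$.
\end{theorem}

\begin{theorem}\label{thm:count}
For every counting functional $F$ and all $\eps,\delta\in(0,1/3]$, there is an algorithm with the following guarantee. On every multigraph $G$, with probability at least $1-\delta$, it returns a value in $(1\pm\eps)F(G)$ and, if the edge array is at most half full, makes
\[O\Big(L^9\,\eps^{-2}\log R\cdot\log\frac{n\log R}{\delta}\Big)\cdot\big(1+\OPT(G)\big)\]
queries.
\end{theorem}

The competitor needs only a factor-$C$ estimate in both theorems. A query bound $B$ from either theorem can be turned into an expected bound of $O(B\log\log B)$; see Section~\ref{sec:finish}.

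\paragraph{Random-walk probabilities.}
The dependence on $L$ is polynomial, so walks of polylogarithmic length cost only a polylogarithmic factor. For the PageRank $\pi(t)$ with constant stopping probability $\alpha$, take $U=\{t\}$ and
\[F=n\sum_{i=1}^{L}(1-\alpha)^{i-1}\Pr\{X_i=t\},\qquad L=O(\log(n/\eps)).\]
Then $F\in[1,n/\alpha]$ and $|F-n\pi(t)/\alpha|\le\eps$. So Theorem~\ref{thm:walk} contains the multigraph theorem of~\cite{TW25} as a statement about queries. To start the walk at a given terminal $u$, multiply $f$ by $n\cdot\mathbf 1[X_1=u]$. With a threshold $\vartheta\ge1/\poly(n)$, we obtain PPR, heat kernel PageRank, multi-step transition probabilities, and the probability of hitting one terminal before another within $L$ steps. We also obtain the probability that the label sequence belongs to any given set of words. No recurrence is assumed for $f$.

\paragraph{Subgraph counts.}
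Consider a pattern with $L$ edges and no isolated vertices. Its numbers of copies and of homomorphisms in $G$ are nonnegative polynomials of degree $L$, bounded by $M^L$. For every fixed pattern and constant $\eps,\delta$, Theorem~\ref{thm:count} gives instance-optimality within a factor $O(\log^2(nM))$. The factor stays polylogarithmic for patterns with polylogarithmically many edges. The theorem also holds for undirected multigraphs.

\paragraph{Scope.}
Section~\ref{sec:smart} shows that both theorems fail by a factor $\Omega(n)$ if competitors need only be good on simple graphs. It also shows that Theorem~\ref{thm:count} fails on full arrays. Our bounds count queries. Between queries the algorithms examine a number of constraints exponential in $L$, and we claim no optimality in running time. Thus our results do not replace the time bounds or the simple-graph results of~\cite{TW25,BJTWY26}.

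\subsection{Other Related Work}

Banerjee and Lofgren~\cite{BL15} gave a bidirectional estimator for multi-step transition probabilities and heat kernels, without an instance-wise lower bound. On simple graphs with pair queries and edge samples, Assadi, Kapralov, and Khanna~\cite{AKK19} count a fixed pattern with $\widetilde O(m^{\rho}/N)$ queries. Here $m$ is the number of edges, $N$ is the count, and $\rho$ is the fractional edge cover number of the pattern. This bound was refined in~\cite{BER21}. Kallaugher and Price~\cite{KP17} proved instance-wise lower bounds for triangle counting in a restricted sampling model motivated by streaming. Instance-wise guarantees are also known for means~\cite{DKLR00}, and for sums and moments under weighted sampling~\cite{BMP26}. The instance-optimality of \emph{detecting} substructures is studied in~\cite{GKN20,BGN25}, against competitors that know the input up to relabeling.

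\subsection{Techniques: Instance Complexity as a Covering Problem}\label{sec:tech}

We describe the counting case here. Section~\ref{sec:walk} adapts the definitions to walks.

The \emph{lists} are the out-lists, the in-lists, and the array $\arr$. A \emph{plan} $s$ gives each list $\ell$ an integer \emph{counter} $s_\ell\ge0$, with $s_{\arr}\ge1$. Its size is $|s|=\sum_\ell s_\ell$. Think of $s_\ell$ as a number of samples from $\ell$. One sample then stands for $\mu_\ell$ entries, where
\[
\mu_\ell(s)=\begin{cases}\infty&\text{if }s_\ell=0,\\ |\ell|/s_\ell&\text{if }0<s_\ell<|\ell|,\\ 0&\text{if }s_\ell\ge\max\{1,|\ell|\}.\end{cases}
\]
In the last case we say that $\ell$ is \emph{fully read}. Note that $\mu_\ell>0$ implies $\mu_\ell>1$.

Number the factors in each monomial of $F$. An \emph{element} is a triple $e=(j,u,v)$ with \emph{position} $j\in\{1,\dots,L\}$ and value $x_e=x_{uv}$. Then $F=\sum_\gamma c_\gamma x^\gamma$, where $\gamma$ ranges over sets of elements with distinct positions, $c_\gamma\ge0$, and $x^\gamma=\prod_{e\in\gamma}x_e$. A \emph{constraint} is a nonempty set $A$ of elements with distinct positions. These elements need not be edges of $G$. Define
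\[
D_A=\sum_{\gamma\supseteq A}c_\gamma x^{\gamma\setminus A},\qquad
\omega_{(j,u,v)}(s)=\min\{\mu_{\arr},\mu_{\lout(u)},\mu_{\lin(v)}\},\qquad
\omega_A(s)=\prod_{e\in A}\omega_e(s).
\]
So $D_A$ is a partial derivative of $F$ at $G$. The plan \emph{satisfies $A$ at $\theta$} if $D_A\,\omega_A(s)\le\theta$. It is \emph{$\theta$-safe} if it satisfies all constraints at $\theta$. Let
\begin{equation}\label{eq:Tstar}
T^*(G)=\min\{|s| : s\text{ is }(F(G)/16)\text{-safe}\}.
\end{equation}
We prove that $T^*(G)$ and $1+\OPT(G)$ agree up to the factor in Theorem~\ref{thm:count}.

\subsection{Intuition for the Lower and Upper Bounds}

The product $D_A\omega_A$ has two meanings. An adversary can hide about $\omega_e$ new copies of each $e\in A$ from the samples, and this raises $F$ by about $D_A\omega_A$. So every good algorithm must in effect pay for a safe plan. The same products control the variance of the estimate obtained by reweighting the samples. So the work needed to rule out a larger value of $F$ is already enough to estimate $F$.

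For example, let $G$ have $N\ge1$ directed triangles and no parallel edges. If no pair of vertices is joined by more than $N^{2/3}$ two-edge paths, then $O(1+M/N^{1/3})$ array samples form a safe plan. If there are many more than $N$ such paths from $v$ to $u$, then one hidden edge $(u,v)$ changes the answer, and one of its three lists must be fully read.

The remaining difficulty is to find a small safe plan without knowing the derivatives. We proceed from the highest order downward. Derivatives of order $L$ are known coefficients. Once all constraints of order above $j$ hold, the plan itself estimates all derivatives of order $j$ well enough to recognize the violated constraints. For each violation we increment all counters involved. At least one of these increments is also paid for by the optimal plan.

Several ingredients are classical. The estimator is that of Horvitz and Thompson~\cite{HT52}, and its variance is expanded as in Hoeffding~\cite{Hoe48}. Conditions on partial derivatives are familiar from Kim and Vu~\cite{KV00}. The increment rule is the usual one for covering problems with few variables per constraint~\cite{BE81,KY13}. Reading a certificate off the query probabilities follows~\cite{Aar08,TW25}, switching unread edges follows~\cite{HHRTT25}, and routing walks through unvisited vertices follows~\cite{TW25}.

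\section{Preliminaries}\label{sec:prelim}

\paragraph{Query model.}
A query \emph{addressed to} a vertex $v$ returns the length of $\lout(v)$ or $\lin(v)$, or the endpoints of the $i$-th edge in one of these lists. For walk functionals it may instead return $\lambda(v)$. For counting functionals, a query may also read a cell of the array, which holds one edge or is empty. Parallel edges have separate entries. The number $n$ is known, so random vertices are free. As in the multigraph model of~\cite{TW25}, there are no pair queries. Every ordering of the lists and every placement of the edges in the array is valid, whatever the number of empty cells.

\paragraph{Notation.}
We write $d_u$ for the out-degree of $u$, and assume $n\ge2$ and $L\ge1$. Logarithms are binary. Hidden constants may depend on $C$, and we put $\Lambda=\lceil128C^2\rceil$.

\paragraph{Paper organization.}
Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds for counting functionals. Their lemmas are stated so that they apply to walks too. Section~\ref{sec:smart} gives the counterexamples, and Section~\ref{sec:walk} proves Theorem~\ref{thm:walk}.

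\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $F$ be a counting functional, and let the edge array of $G$ be at most half full. Then $T^*(G)=O(L^4)\cdot(1+\OPT(G))$.
\end{theorem}

\subsection{Measuring the Work of a Good Algorithm}

Fix a good algorithm $\ALG$ that makes $T$ queries on $G$ in expectation. An \emph{item} is an edge of $G$ or an empty cell. Let $p(a)$ be the probability that $\ALG$, run on $G$, reads item $a$ from some list. Let $\nu(v)$ be the probability that it addresses a query to $v$. We extend $p$ and $\nu$ to sets, and $p$ to lists, by summation. Each query reads at most one item and is addressed to at most one vertex. Hence
\[\sum_a p(a)\le T,\qquad \sum_\ell p(\ell)\le3T,\qquad \nu(V)\le T.\]

\begin{lemma}\label{lem:fool}
Let $G'$ be a valid input. Suppose that every query answered differently in $G$ and $G'$ reads, in $G$, an item of a set $X$, or is addressed to a vertex of a set $Y$. If $p(X)+\nu(Y)<1/3$, then $F(G')\le C^2F(G)$.
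\end{lemma}
\begin{proof}
Run $\ALG$ on both inputs with the same random bits. The runs differ with probability less than $1/3$, and each is wrong with probability at most $1/3$. So some output is correct for both, and $F(G')/C\le CF(G)$.
\end{proof}

\subsection{Planting Edges}

The next lemma inserts many edges without changing the lengths of a chosen set of lists, which we call \emph{pinned}. A new edge $(u,v)$ \emph{enters} $\lout(u)$, $\lin(v)$, and the array if there is one.

\begin{lemma}\label{lem:plant}
Let $g\ge1$, $H\ge40g$, and $K_1=400gHL$. Suppose that each pinned list has a counter $s_\ell\ge K_1(1+p(\ell))$, and that the array, if present, is pinned and at most half full. Let $N$ be a multiset of new edges such that:
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $N$ enters at most $g$ pinned lists, and enters each pinned list $\ell$ at most $H\mu_\ell$ times;
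\item if $N$ enters an unpinned list, we are given a vertex $z$ whose two lists are unpinned.
\end{enumerate}
Let $\Psi$ assign nonnegative weights to sets of at most $L$ edges of $G$. Then there are a multigraph $G'$ and a set $X$ of items of $G$ such that:
\begin{enumerate}[label=(\alph*),font=\normalfont]
\item $p(X)\le1/10$, and the sets disjoint from $X$ carry at least half of the weight of $\Psi$;
\item every item outside $X$ keeps its entries, and $G'$ contains $N$ in addition;
\item all lists keep their lengths, except that unpinned lists are extended by the edges of $N$ that enter them, and the lists of $z$ may be extended further.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a \emph{pool} for each pinned list $\ell$ entered by $N$. By (i), such a list has $\mu_\ell>0$, so $\mu_\ell=|\ell|/s_\ell>1$. Its \emph{candidates} are its edges if it is an adjacency list, and its empty cells if it is the array. There are at least $|\ell|/2$ candidates.

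Independently, each item joins at most one pool. It joins the pool of each $\ell$ for which it is a candidate with probability $4H/s_\ell$. These probabilities add up to at most $4gH/K_1=1/(100L)$. Let $X$ be the union of the pools.

The size of the pool of $\ell$ is binomial with mean at least $2H\mu_\ell$. By Chebyshev's inequality, it is below $H\mu_\ell$ with probability at most $2/H$. So some pool is too small with probability at most $2g/H\le1/20$. Next, $\E\,p(X)\le\sum_\ell4Hp(\ell)/s_\ell\le4gH/K_1\le1/100$. Finally, a set of at most $L$ edges meets $X$ with probability at most $1/100$. By Markov's inequality, (a) fails with probability at most $1/10+1/50$. Fix an outcome where (a) holds and no pool is too small.

For each new edge $(u,v)$, take an unused \emph{donor} edge from the pool of $\lout(u)$ if that list is pinned, and one from the pool of $\lin(v)$ if that list is pinned. The new edge takes the donor's entry in a pinned list, and is appended to an unpinned list. Each donor leaves behind an entry at its other end, which we fill as follows.
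\begin{itemize}
\item Two donors $(u,v')$ and $(u',v)$ are replaced by $(u',v')$.
\item A single donor $(u,v')$ is replaced by $(z,v')$, which is appended to $\lout(z)$.
\item A single donor $(u',v)$ is replaced by $(u',z)$, which is appended to $\lin(z)$.
\end{itemize}
If there is an array, the new edge takes an unused cell from its pool. The replacement edge takes the cell of a donor, and the cell of a second donor is emptied. This gives (b) and (c).
\end{proof}

\subsection{Proving Theorem~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $g=2L+1$, $H=40g\Lambda$, and $K_1=400gHL=O(L^3)$. Pin the array and both lists of every vertex $v$ with $\nu(v)\ge1/(10g)$. There are at most $10gT$ such vertices. Give each pinned list the counter $s_\ell=\lceil K_1(1+p(\ell))\rceil$, and every other list the counter $0$. Then $|s|=O(L^4)(1+T)$.

Suppose that some constraint has $D_A\omega_A(s)>F(G)/16$. For each $e=(j,u,v)\in A$, put $\lceil\Lambda\omega_e\rceil$ copies of $(u,v)$ in $N$. Each of the three lists $\ell$ of this edge has $\mu_\ell\ge\omega_e>1$. So $N$ enters a list $\ell$ at most $L(\Lambda+1)\mu_\ell\le H\mu_\ell$ times. If there is an unpinned vertex, let $z$ be one.

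Expand $D_A$ by choosing $\gamma\supseteq A$ and an actual edge of $G$ for each element of $\gamma\setminus A$. Each choice adds $c_\gamma$ to the $\Psi$-weight of the set of chosen edges, so $\Psi$ has total weight $D_A$. Apply Lemma~\ref{lem:plant}. Keeping only the terms $\gamma\supseteq A$ of $F$, we get
\[F(G')\ge\frac{D_A}{2}\prod_{e\in A}\Lambda\omega_e>\frac{\Lambda}{32}F(G)\ge C^2F(G).\]
Let $Y$ consist of $z$, if it exists, and the unpinned endpoints of $N$. Then $|Y|\le g$, so $p(X)+\nu(Y)\le1/5$. This contradicts Lemma~\ref{lem:fool}. Hence $s$ is $(F(G)/16)$-safe.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every counting functional there is an algorithm that, on every $G$ and with probability at least $1-\delta$, returns a value in $(1\pm\eps)F(G)$ and makes $O\big(L^5\eps^{-2}\log R\cdot\log\frac{n\log R}{\delta}\big)\cdot T^*(G)$ queries.
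\end{theorem}

From now on, let $\eta=\eps/4$ and $Q=\lceil8(L+1)/\eta^2\rceil$.

\subsection{Estimating a Polynomial from Samples}

Consider any finite set of elements $e$, each with a value $x_e\ge0$, a finite weight $\omega_e\ge0$, and one of at most $L+1$ positions. We call unbiased estimates $\hat x_e$ \emph{admissible} if they arise as follows. If $\omega_e=0$, then $\hat x_e=x_e$. The other elements are divided into groups, each within one position, and their estimates start at $0$. Each group has its own identically distributed trials, and all trials are independent. A trial increases at most one $\hat x_e$ of its group, by at most $\omega_e/Q$.

\begin{lemma}\label{lem:var}
Let $\Phi=\sum_\gamma c_\gamma x^\gamma$, where $c_\gamma\ge0$ and each $\gamma$ has distinct positions. Let $\Phi_B=\sum_{\gamma\supseteq B}c_\gamma x^{\gamma\setminus B}$, and suppose that $\Phi_B\,\omega_B\le\tau$ for all $B\neq\emptyset$. Let $\hat\Phi$ be the value of the polynomial at admissible estimates. Then $|\hat\Phi-\Phi|\le\eta\sqrt{\tau\Phi}$ with probability at least $3/4$.
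\end{lemma}
\begin{proof}
Estimates in different groups are independent. Two estimates in the same group have nonpositive covariance, since no trial increases both. Also $\Var[\hat x_e]\le x_e\omega_e/Q$. Therefore
\[\E[\hat x_e\hat x_{e'}]\le x_ex_{e'}+\mathbf 1[e=e']\,x_e\omega_e/Q.\]
Different positions are independent, so $\E\hat\Phi=\Phi$. Apply the displayed inequality at each position shared by two monomials $\gamma,\gamma'$. Expand the product, and let $B\subseteq\gamma\cap\gamma'$ record where the second summand is chosen. This gives
\[\E\hat\Phi^2\le\sum_B\Phi_B^2\,x^B\omega_B\,Q^{-|B|}.\]
The term $B=\emptyset$ equals $\Phi^2$. Hence
\[
\Var[\hat\Phi]\le\tau\sum_{B\ne\emptyset}\Phi_Bx^BQ^{-|B|}
=\tau\sum_\gamma c_\gamma x^\gamma\big((1+1/Q)^{|\gamma|}-1\big)
\le\frac{2(L+1)}{Q}\,\tau\Phi\le\frac{\eta^2\tau\Phi}{4}.
\]
Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Our Algorithm}\label{sec:alg}

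The algorithm uses only the following structure. Each constraint $A$ has a \emph{level} in $\{1,\dots,h\}$ and a value $D_A\ge0$ that does not depend on the plan. It has a finite weight $\omega_A(s)\ge0$, which is a nonincreasing function of at most $\kappa$ counters, called the \emph{counters of $A$}. Level $0$ consists of $\emptyset$, with $D_\emptyset=F(G)$ and $\omega_\emptyset=1$. For counting functionals, the level of $A$ is $|A|$, $h=L$, and $\kappa=2L+1$.

A subroutine $\Est(s,j)$ returns a number $\hat D_A$ for every $A$ of level $j$. Given the current threshold $\theta$, we say that the call is \emph{prepared} if $s$ satisfies all constraints of level above $j$ at $\theta$. The call is \emph{accurate} if every $A$ of level $j$ with $\omega_A(s)>0$ satisfies, for $\tau=\theta/\omega_A(s)$,
\begin{equation}\label{eq:acc}
|\hat D_A-D_A|\le\eta\sqrt{\tau D_A},\qquad\text{or else}\qquad j\ge1,\quad\hat D_A=0,\quad D_A\le\tau.
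\end{equation}
The second alternative is used only for walks.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\texttt{CoverAndEstimate}}\label{alg:main}
$s\gets$ the smallest plan (all counters are $0$, except $s_{\arr}=1$ if there is an array)\;
\For{$\theta=R,R/2,R/4,\dots$ \textup{as long as} $\theta\ge1/4$}{
  \For{$j=h,h-1,\dots,1$}{
    $(\hat D_A)_A\gets\Est(s,j)$\;
    \While{\textup{some $A$ of level $j$ has} $2\hat D_A\,\omega_A(s)>\theta$}{
      add $1$ to every counter of $A$\;
    }
  }
  $\hat F\gets\Est(s,0)$\;
  \lIf{$\hat F\ge\theta$}{\Return $\hat F$}
}
\Return $1$\;
\end{algorithm}

Algorithm~\ref{alg:main} queries the length of a list when its counter first becomes positive. It never resets the plan.

\subsection{Analysis}

\begin{lemma}\label{lem:cover}
Suppose that every prepared call is accurate. Then Algorithm~\ref{alg:main} returns a value in $(1\pm\eps)F(G)$, and $|s|\le1+\kappa T^*(G)$ throughout.
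\end{lemma}
\begin{proof}
Write $F=F(G)$. Since $\eta\le1/4$, condition~\eqref{eq:acc} implies
\begin{equation}\label{eq:two}
D_A\le\max\{\tau,\,2\hat D_A\}\qquad\text{and}\qquad\hat D_A\le\max\{\tau/2,\,2D_A\}.
\end{equation}
Indeed, $D_A>\tau$ gives $\hat D_A\ge3D_A/4$. Moreover, $D_A\ge\tau/4$ gives $\hat D_A\le3D_A/2$, while $D_A<\tau/4$ gives $\hat D_A\le3\tau/8$.

\emph{All calls are prepared.} The call at level $h$ is trivially prepared. Suppose that the call at level $j\ge1$ is prepared, and let $A$ have level $j$. If $A$ is satisfied at the time of the call, it stays satisfied, because weights never increase. Otherwise $D_A>\tau$, so $D_A\le2\hat D_A$, and $A$ is satisfied when the while-loop ends. Hence the call at level $j-1$ is prepared.

\emph{The output is correct.} We have $|\hat F-F|\le\eta\sqrt{\theta F}$ for each $\theta$. If $\theta\le F/2$, then $\hat F\ge3F/4\ge\theta$ and the algorithm returns. Since $1\le F\le R$, it returns inside the outer loop, and every threshold it uses exceeds $F/4$. If $\theta>2F$, then $\hat F<\theta/2+\theta/4$ and it does not return. So at the return $\theta\le2F$, and $|\hat F-F|\le\sqrt2\,\eta F\le\eps F$.

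\emph{The plan is small.} Let $s^*$ attain the minimum in~\eqref{eq:Tstar}. Suppose that the while-loop selects $A$ under the current plan $s$. The weight of $A$ has not increased since the last call, so $\hat D_A>\tau/2$. By~\eqref{eq:two}, $\hat D_A\le2D_A$. Consequently
\[D_A\,\omega_A(s)>\theta/4>F/16\ge D_A\,\omega_A(s^*).\]
By monotonicity, some counter of $A$ has $s_\ell<s^*_\ell$. So this iteration increases $\sum_\ell\min\{s_\ell,s^*_\ell\}$. There are therefore at most $|s^*|$ iterations in the whole run, and each adds at most $\kappa$ to $|s|$.
\end{proof}

\subsection{Proving Theorems~\ref{thm:upper} and~\ref{thm:count}}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We implement $\Est(s,j)$. Read all fully read lists. This determines $x_e$ whenever $\omega_e=0$. For each position and each list with $0<\mu_\ell<\infty$, read $Qs_\ell$ independent uniform entries of $\ell$. Assign every remaining element $e=(i,u,v)$ to one of its three lists $\ell$ with $\mu_\ell=\omega_e$. Let $\hat x_e$ be $\mu_\ell/Q$ times the number of occurrences of $(u,v)$ in the sample for $\ell$ and position $i$. These estimates are admissible, and they cost $O(LQ|s|)$ queries.

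Evaluate each polynomial $D_A$ of level $j$ at $\hat x$. The nonzero derivatives of $D_A$ have the form $D_{A\cup B}$. If the call is prepared and $\omega_A>0$, then $D_{A\cup B}\,\omega_B\le\theta/\omega_A$ for $B\ne\emptyset$. By Lemma~\ref{lem:var}, each such $A$ satisfies~\eqref{eq:acc} with probability at least $3/4$.

There are at most $(n^2+1)^L$ sets $A$ and at most $(L+1)(\log R+3)$ calls. In each call, repeat the sampling $O(L\log\frac{n\log R}{\delta})$ times, and return the median for each $A$. By the Chernoff and union bounds, all prepared calls are accurate with probability at least $1-\delta$. Lemma~\ref{lem:cover} then gives correctness and $|s|=O(LT^*(G))$. The query bound is the product of the number of calls, the number of repetitions, and $O(LQ|s|)$.
\end{proof}

Theorem~\ref{thm:count} follows from Theorems~\ref{thm:lower} and~\ref{thm:upper}.

\paragraph{Expected cost.}
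Let $B$ be the query bound for failure probability $\delta$. For $i=1,2,\dots$, run the algorithm with failure probability $\delta/(8i^2)$, and abort it after $2^i$ queries. Return the first output obtained. It is wrong with probability at most $\delta$. The query bound for run $i$ is $O(B\log(2i))$, and once $2^i$ exceeds it, each run finishes with probability at least $7/8$. So the expected cost is $O(B\log\log B)$.

\paragraph{Undirected multigraphs.}
Suppose that each vertex has a single list, in which a loop appears twice. The proofs change only for loops: a new loop enters its list twice, and an estimate of a loop's multiplicity from that list is halved. A list $\ell$ still has at least $|\ell|/2$ candidates in Lemma~\ref{lem:plant}, and $H\ge2L(\Lambda+1)$ in Theorem~\ref{thm:lower}. So Theorem~\ref{thm:count} holds unchanged.

\section{Instance-Smart Algorithms for Simple Graphs and Full Arrays}\label{sec:smart}

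\begin{theorem}\label{thm:smart}
In each of the following settings there is a functional with $L\le2$ and $R=O(n)$ such that every good algorithm makes $\Omega(n)$ expected queries on some input with $O(n)$ edges and $\OPT=O(1)$.
\begin{enumerate}[label=(\alph*),font=\normalfont]
\item Walk functionals, or counting functionals on half-empty arrays, when parallel edges are not valid.
\item Counting functionals on multigraphs whose arrays may be full.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Fix vertices $u,t$. Use the counting functional $F=1+2C^2x_{ut}$ with $M=4n$, or the walk functional $F=1+2C^2n\,x_{ut}/d_u$ with $U=\{u,t\}$. Let $k=\lfloor n/2\rfloor-1$. The graph $G_0$ has edges $(u,a_i)$ and $(b_i,t)$ for $1\le i\le k$, using $2k$ further vertices, and a loop at each vertex that has no other out-edge. Obtain $G_i$ by replacing $(u,a_i),(b_i,t)$ with $(u,t),(b_i,a_i)$ in the same entries. Then $F(G_0)=1$ and $F(G_i)>C^2$.

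An algorithm tuned for $G_i$ reads $d_u$ and the entry of $\lout(u)$ where it expects $t$. If it finds $t$, it knows $F$, since there is no parallel edge. Otherwise it reads the whole input. So $\OPT(G_i)\le2$.

Suppose that a good algorithm makes at most $B$ expected queries on each $G_i$ with $i\ge1$. On $G_i$ it returns a value above $C$ within $10B$ queries with probability at least $2/3-1/10$. Each query distinguishes at most one $G_i$ from $G_0$. So for some $i$, the first $10B$ queries on $G_0$ distinguish it from $G_i$ with probability at most $10B/k$. Correctness on $G_0$ requires $2/3-1/10-10B/k\le1/3$. Hence $B=\Omega(n)$.

(b) Let $M=n$ and $F=1+2C^2\sum_{(u,v)\ne(1,1)}x_{uv}$. For $2\le i\le n$, let $G_i$ have a loop at $i$ in cell $i$, and loops at $1$ in all other cells. Reading cell $i$ and the two degrees of vertex $1$ determines all multiplicities, since there is no room for further edges. So $\OPT(G_i)\le3$.

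Let $G_i^-$ be $G_i$ without the loop at $i$, so that $F(G_i^-)=1$. Consider the oracle that reports $(1,1)$ in every cell, $n-1$ loops in the lists of vertex $1$, and empty lists elsewhere. It agrees with both $G_i$ and $G_i^-$ except at cell $i$ and vertex $i$. For some $i$, the first $10B$ queries to this oracle touch cell $i$ or vertex $i$ with probability at most $10B/(n-1)$. Correctness on $G_i^-$ now gives $B=\Omega(n)$ as in (a).
\end{proof}

\section{Extension to Random Walks}\label{sec:walk}

This section proves Theorem~\ref{thm:walk}. There is no longer an edge array, and transition probabilities cannot exceed $1$. We therefore replace single edges by stretches of a walk. The algorithm samples such a stretch by walking, and the adversary plants it along unvisited vertices.

\subsection{Segments and Their Weights}

Add symbols $\src$ and $\snk$, and put $X_0=\src$ and $X_{L+1}=\snk$. For $u,v\in V$, let $P(u,v)=x_{uv}/d_u$, $P(\src,v)=1/n$, and $P(u,\snk)=1$. \emph{Step $i$} leads from time $i$ to time $i+1$.

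A \emph{segment} is a tuple $e=(i,u,w,v)$, where $w\in\Sigma^r$ for some $r\ge0$, and $0\le i\le L-r$. It places $u$ at time $i$, the labels $w$ at the \emph{inner} times $i+1,\dots,i+r$, and $v$ at time $i+r+1$. It \emph{covers} steps $i,\dots,i+r$. The endpoints $u,v$ are vertices, except that time $0$ holds $\src$ and time $L+1$ holds $\snk$.

A \emph{constraint} $A$ is a nonempty set of segments that cover disjoint sets of steps and agree on endpoints placed at the same time. Its level is $\sum_{(i,u,w,v)\in A}(2|w|+1)$, which is at most $h=2L+1$. Define
\begin{equation}\label{eq:DA}
D_A=\sum_{(v_i)}\ f(o_1,\dots,o_L)\prod_{i\text{ not covered}}P(v_i,v_{i+1}).
\end{equation}
The sum is over all choices of $v_i$ at the non-inner times that agree with the endpoints in $A$, with $v_0=\src$ and $v_{L+1}=\snk$. At such a time $o_i=o(v_i)$. At an inner time, $o_i$ is the label given by the segment. In particular $D_\emptyset=F(G)$.

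We treat $V$ as one more list $\lout(\src)$, of length $d_\src=n$. A plan gives a counter to this list and to each adjacency list. Let $K=6\Lambda L^2$. For $u\in V\cup\{\src\}$ and $v\in V$, put
\[
a_u=\begin{cases}1/(K+s_{\lout(u)})&\text{if }s_{\lout(u)}<d_u,\\0&\text{otherwise,}\end{cases}
\qquad b_v=\mu_{\lin(v)}(s),\qquad b_\snk=\infty.
\]
The weight of $e=(i,u,w,v)$, with $r=|w|$, is given by the first line that applies:
\begin{equation}\label{eq:omega}
\omega_e(s)=\begin{cases}
0&\text{if $r=0$ and ($u=\src$ or $v=\snk$)},\\
\min\{a_u,\,b_v/d_u\}&\text{if }r=0,\\
0&\text{if $a_\src=0$ or $b_v=0$},\\
\min\{a_\src,\,b_v/n\}&\text{if $r=1$ and $u=\src$},\\
a_u&\text{otherwise.}
\end{cases}
\end{equation}
We always have $\omega_e\le a_u\le1/K$, and $\omega_e>0$ implies $b_v>1$. The product $\omega_A=\prod_{e\in A}\omega_e$ is a nonincreasing function of at most $\kappa=2L+3$ counters. This is the structure required in Section~\ref{sec:alg}. Safety and $T^*(G)$ are defined as in Section~\ref{sec:tech}.

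\subsection{The Lower Bound}

\begin{lemma}\label{lem:walklower}
For every walk functional and every $G$, we have $T^*(G)\le\poly(L)\cdot(1+|U|+\OPT(G))$.
\end{lemma}
\begin{proof}
Fix a good algorithm, with $T$, $p$, and $\nu$ as in Section~\ref{sec:lower}. Let $g=LK+2L+2$, $H=40gK^2$, and $K_1=400gHL$.

\paragraph{The plan.}
Pinned adjacency lists get the counter $\lceil K_1(1+p(\ell))\rceil$, and the others get $0$. First pin both lists of each vertex with $\nu(v)\ge1/(10g)$. Then pin the out-list of every vertex that appears in a fully read in-list. Let $k$ be the number of vertices that now have a pinned list, and give $\lout(\src)$ the counter
\[s_\src=\lceil K_1(1+T+k+|U|)\rceil.\]
If $s_\src\ge n$, also pin all remaining adjacency lists. A fully read list is no longer than its counter, so $k\le\poly(L)\,T$. Hence $|s|\le\poly(L)(1+|U|+T)$.

Suppose that some constraint has $D_A\omega_A(s)>F(G)/16$. We construct an input that contradicts Lemma~\ref{lem:fool}.

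\paragraph{Choosing fresh vertices.}
If $s_\src\ge n$, then $a_\src=0$. In this case all segments of $A$ are single steps within $V$, all adjacency lists are pinned, and we put $W=\emptyset$.

Otherwise, call a vertex \emph{free} if it has no pinned list, is not a terminal, and is not an endpoint in $A$. At least $n/2$ vertices are free. We reserve one free vertex for each letter of each segment, with one exception: the first letter of a segment $e$ that starts at $\src$ gets $\lceil\Lambda\omega_en\rceil$ vertices. We also reserve a vertex $z$. The set $W$ of reserved vertices has size at most $\Lambda n/s_\src+L+2\le Kn/s_\src$.

Choose these vertices at random, without replacement. A given vertex lies in $W$ with probability at most $2K/s_\src\le1/(100L(1+T))$. Let $X_W$ be the set of out-edges of $W$. Then $\nu(W)+p(X_W)$ has expectation at most $1/50$. The terms of~\eqref{eq:DA} that use a vertex of $W$ have expected sum at most $D_A/100$. By Markov's inequality, we can fix $W$ so that
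\begin{equation}\label{eq:W}
\nu(W)+p(X_W)\le1/10
\end{equation}
and the terms that avoid $W$ sum to at least $D_A/2$.

\paragraph{The new edges.}
The multiset $N$ has three parts.
\begin{enumerate}
\item \emph{Padding.} If $u\in V$ starts a segment, $\lout(u)$ is unpinned, and $d_u<K$, add $K-1$ copies of each out-edge of $u$, and put $d'_u=Kd_u$. For all other $u$, put $d'_u=d_u$.
\item For each segment $e=(i,u,w,v)$ with $u\in V$, add $\lceil2\Lambda\omega_ed'_u\rceil$ edges from $u$ to the vertex of the first letter, or to $v$ if $w$ is empty.
\item From each vertex reserved for a letter, add one edge to the vertex of the next letter. For the last letter, this edge goes to the end $v$ of the segment, or is a loop if $v=\snk$.
\end{enumerate}
Apart from the lists of $W$, which are unpinned, $N$ enters at most $g$ lists. We now bound how often it enters a pinned list.

A segment starting at $u$ contributes at most $2\Lambda a_ud_u+1\le(2\Lambda+1)\mu_{\lout(u)}$ edges to a pinned $\lout(u)$. By~\eqref{eq:omega}, a segment ending at $v$ contributes to a pinned $\lin(v)$ at most $2\Lambda Kb_v+1$ edges if $r=0$, at most $\Lambda b_v+1$ edges if $r=1$ and $u=\src$, and one edge otherwise. Since $b_v>1$, each of these is at most $K^2b_v$. There are at most $LK^2$ padding edges. The out-list of a padding edge is unpinned, so its in-list is not fully read and has $\mu_\ell>1$. Altogether, a pinned list $\ell$ is entered at most $(2L+1)K^2\mu_\ell\le H\mu_\ell$ times.

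\paragraph{Constructing $G^+$.}
Take the terms of~\eqref{eq:DA} that avoid $W$, and expand each factor $P(u,v)$ with $u,v\in V$ as a sum of $1/d_u$ over the edges from $u$ to $v$. This defines weights $\Psi$ on sets of at most $L$ edges, with total at least $D_A/2$. Apply Lemma~\ref{lem:plant} to obtain $G'$ and $X$.

Next, give each $y\in W\setminus\{z\}$ its letter as a label. Change the tail of each out-edge of $y$ outside $N$ to $z$, keeping the edge's place in the in-list of its head. Now $y$ has exactly one out-edge, the one from part 3. The result $G^+$ is a valid input.

Let $Y$ be the set of vertices outside $W$ that have an unpinned list entered by $N$. Then $|Y|\le g$, so $\nu(Y)\le1/10$. A query whose answer has changed reads an edge of $X\cup X_W$, or is addressed to $Y\cup W$. By~\eqref{eq:W}, $p(X\cup X_W)+\nu(Y\cup W)\le3/10$. So Lemma~\ref{lem:fool} gives $F(G^+)\le C^2F(G)$.

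\paragraph{The value of $G^+$.}
A vertex $u\notin W$ keeps its out-degree unless it starts a segment and $\lout(u)$ is unpinned. In that case $d'_u\ge K$, and its out-degree in $G^+$ is at most
\[d'_u+L(2\Lambda+1)d'_u/K\le\big(1+1/(2L)\big)\,d'_u.\]
This has two consequences. First, a walk at the start of a segment $e$ follows a planted route for $e$ with probability at least $\Lambda\omega_e$, and then makes the observations prescribed by $e$. This also holds for a segment from $\src$, by the number of vertices reserved for its first letter. Second, an edge outside $X$ with tail $u\notin W$, together with its padding copies, has probability at least $(1+1/(2L))^{-1}/d_u$.

The expanded terms that avoid both $W$ and $X$ sum to at least $D_A/4$, and $(1+1/(2L))^{-L}\ge1/2$. Completing these terms with the planted routes gives
\[F(G^+)\ge\frac{D_A}{8}\prod_{e\in A}\Lambda\omega_e>\frac{\Lambda}{128}F(G)\ge C^2F(G).\]
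This contradiction shows that $s$ is $(F(G)/16)$-safe.
\end{proof}

\subsection{The Upper Bound}

It remains to implement $\Est(s,j)$. Let $S$ consist of the terminals, the vertices with a positive counter on one of their lists, and the vertices that appear in a fully read list. Then $|S|\le|U|+2|s|$, and $S=V$ if $a_\src=0$. We can afford to start walks from $S$, but not from every vertex.

Call $A$ \emph{irregular} if one of its segments ends in $V\setminus S$, or starts in $V\setminus S$ at time $1$. Otherwise call it \emph{regular}; in particular, $\emptyset$ is regular. For irregular $A$ we return $\hat D_A=0$. The next lemma shows that this meets the second alternative of~\eqref{eq:acc}.

\begin{lemma}\label{lem:irregular}
Suppose that $A$ is irregular and that $s$ satisfies all constraints of higher level at $\theta$. Then $s$ satisfies $A$ at $\theta$.
\end{lemma}
\begin{proof}
We may assume $\omega_A>0$. Since $S\ne V$, we have $a_\src>0$.

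Suppose first that $e=(i,u,w,v)\in A$ ends in $V\setminus S$. Then $b_v=\infty$, so $\omega_e=a_u$. Also, $w$ is nonempty if $u=\src$. By~\eqref{eq:omega}, every extension $(i,u,w\lambda(v)w',v')$ with $b_{v'}>0$ has weight $a_u$ too. There are two cases.
\begin{itemize}
\item The step after $e$ is covered by $e'=(i',v,w',v')\in A$. Then $b_{v'}>0$. Replace $e$ and $e'$ by $(i,u,w\lambda(v)w',v')$. The new constraint $A'$ has higher level. Since $v$ is not a terminal, $D_{A'}=D_A$. Moreover $\omega_{A'}=\omega_A/\omega_{e'}\ge\omega_A$. So $D_A\omega_A\le\theta$.
\item The step after $e$ is not covered. Let $A(v')$ be $A$ with $e$ replaced by $(i,u,w\lambda(v),v')$. Then $D_A=\sum_{v'}P(v,v')D_{A(v')}$, summed over those $v'$ for which $A(v')$ is a constraint. If $P(v,v')>0$, then $b_{v'}>0$, as otherwise $v$ would be in $S$. So $A(v')$ has weight $\omega_A$ and higher level, and $D_{A(v')}\le\theta/\omega_A$. Hence $D_A\le\theta/\omega_A$.
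\end{itemize}

Suppose next that $e=(1,u,w,v)\in A$ has $u\notin S$. Step $0$ is not covered, since a segment covering only that step has weight $0$. Replace $e$ by $e'=(0,\src,\lambda(u)w,v)$. The new constraint $A'$ has higher level, and $D_A=D_{A'}/n$. We have $b_v>0$ and $a_\src\ge1/(K+n)\ge1/(Kn)\ge\omega_e/n$. If $w$ is empty, we also have $b_v/n\ge\omega_e/n$. So $\omega_{e'}\ge\omega_e/n$, and $D_A\omega_A\le D_{A'}\omega_{A'}\le\theta$.
\end{proof}

\begin{lemma}\label{lem:regular}
With $\poly(L)\,\eps^{-2}(1+|U|+|s|)$ queries, one can compute estimates $\hat D_A$ for all regular $A$ of level $j$. If the call is prepared, each such $A$ with $\omega_A>0$ satisfies~\eqref{eq:acc} with probability at least $3/4$. If $\hat D_A>0$, the degrees of all vertices that are endpoints in $A$ have been queried.
\end{lemma}
\begin{proof}
Read all fully read lists. Independently for each time $i\in\{0,\dots,L\}$, take the following samples.
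\begin{itemize}
\item For each $u\in S$ with $a_u>0$, run $Q/a_u$ walks from $u$, from time $i$ to time $L+1$. For $i=0$, do this for $u=\src$ instead.
\item For each $v$ with $0<b_v<\infty$, read $Qs_{\lin(v)}$ uniform entries of $\lin(v)$.
\end{itemize}
Query the label and degrees of each vertex in $S$ and each vertex encountered. Since $1/a_u=K+s_{\lout(u)}$, the total cost is as claimed. The same samples serve all $A$.

\paragraph{Writing $D_A$ as a polynomial.}
Fix a regular $A$. A \emph{gap} is a maximal interval of uncovered steps. It starts at $\src$ or in $S$, and it ends at $\snk$ or at the start of a segment. Cut a walk across a gap at each of its visits to $S$. Each part is described by a segment $e=(i,u,w,v)$, which we call a \emph{piece}. Here $u\in S\cup\{\src\}$, and either $v\in S$ or the piece reaches the end of the gap. Give the piece position $i$. Let $x_e$ be the probability that a walk at $u$ at time $i$ passes through vertices outside $S$ with labels $w$, and then moves to $v$.

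All terminals lie in $S$, so the pieces of a walk determine its observations in the gaps. Therefore
\[D_A=\sum_\gamma c_\gamma x^\gamma,\]
where $\gamma$ ranges over the tilings of the gaps by pieces with matching endpoints, and $c_\gamma\ge0$ is a value of $f$. Let $B$ be a nonempty subset of a tiling. Then $A\cup B$ is a constraint of higher level. The tilings that contain $B$ correspond exactly to the tilings of the gaps of $A\cup B$. So the derivative of this polynomial with respect to $B$ is $D_{A\cup B}$. In a prepared call, Lemma~\ref{lem:var} thus applies with $\tau=\theta/\omega_A$, once we have admissible estimates.

\paragraph{Admissible estimates.}
Consider a piece $e=(i,u,w,v)$. By~\eqref{eq:omega}, one of four cases occurs.
\begin{enumerate}
\item $\omega_e=0$. If $w$ is empty, then $x_e=P(u,v)$ is known: it is $1/n$ or $1$, or one of $\lout(u)$ and $\lin(v)$ is fully read. If $w$ is nonempty, then $a_\src=0$, $a_u=0$, or $b_v=0$. So $S$ contains all vertices, all out-neighbors of $u$, or all in-neighbors of $v$, and $x_e=0$.
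\item $\omega_e=a_u>0$. Cut each walk sampled from $u$ at time $i$ at its next visit to $S$ or at the end of the gap, whichever comes first. Each walk that yields $e$ adds $a_u/Q$ to $\hat x_e$.
\item $w$ is empty and $0<\omega_e=b_v/d_u<a_u$. Each edge $(u,v)$ in the sample from $\lin(v)$ for time $i$ adds $b_v/(Qd_u)$ to $\hat x_e$.
\item $u=\src$, $|w|=1$, and $0<\omega_e=b_v/n<a_\src$. Each edge $(y,v)$ in the sample from $\lin(v)$ for time $0$, with $y\notin S$ and $\lambda(y)=w$, adds $b_v/(Qnd_y)$ to $\hat x_e$.
\end{enumerate}
In case 2 there are $Q/a_u$ walks. In cases 3 and 4, each edge of $\lin(v)$ is sampled $Q/b_v$ times in expectation. So all estimates are unbiased. Each walk or sampled entry contributes to at most one piece $e$, and contributes at most $\omega_e/Q$. Hence the estimates are admissible, and we let $\hat D_A=\sum_\gamma c_\gamma\hat x^\gamma$.

Finally, consider a vertex $u\notin S$ that is an endpoint in $A$. By regularity, it starts a segment at time at least $2$, right after a gap. A piece ending at $u$ at that time has a nonzero estimate only if some sampled walk visited $u$. So either $\hat D_A=0$, or the label and degrees of $u$ are known. In particular, $\hat D_A$ can be computed without further queries.
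\end{proof}

\subsection{Proving Theorem~\ref{thm:walk}}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Run Algorithm~\ref{alg:main} with the constraints of this section. There are at most $2^{L+1}(n+|\Sigma|+1)^L$ constraints and $O(L\log R)$ calls. In each call, repeat the procedure of Lemma~\ref{lem:regular} $O(L\log\frac{n|\Sigma|\log R}{\delta})$ times. Return the median for each regular $A$, and $0$ for each irregular $A$. The while-loop needs $\omega_A(s)$ only when $\hat D_A>0$, and then the degrees it depends on are known.

By Lemmas~\ref{lem:irregular} and~\ref{lem:regular} and the Chernoff and union bounds, all prepared calls are accurate with probability at least $1-\delta$. Lemma~\ref{lem:cover} then shows that the output lies in $(1\pm\eps)F(G)$ and that $|s|\le1+(2L+3)T^*(G)$. Together with Lemma~\ref{lem:walklower} and the cost in Lemma~\ref{lem:regular}, this gives the stated number of queries.
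\end{proof}

\end{document}
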